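# Congruence of fanning curves from a single identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez Paiva and Durán proved that two fanning curves of $n$-planes in $\mathbb R^{2n}$ are congruent if and only if the Schwarzians of their normal frames are conjugate by a constant matrix. We obtain both implications from one identity, which also determines all the congruences. We then prove the unparameterized and Lagrangian versions and the other four theorems announced in their introduction. Only linear algebra, calculus and basic facts about linear differential equations are used.

## 1. Introduction

### The theorem

All curves are smooth and defined on open intervals. A *frame* of a curve $\ell(t)$ of $n$-dimensional subspaces of $\mathbb R^{2n}$ is a curve $A(t)$ of $2n\times n$ matrices whose columns form a basis of $\ell(t)$. Frames exist because a vector bundle over an interval is trivial. The other frames of $\ell$ are the products $AX$, with $X(t)$ a smooth curve in $GL(n)$.

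The curve $\ell$ is *fanning* if the square matrix $(A\,|\,A')$ is always invertible. This condition does not depend on the frame. For a frame of a fanning curve there are unique $n\times n$ matrices $P(t),Q(t)$ with
$$A''+A'P+AQ=0 .$$
The *Schwarzian* of $A$ is
$$\{A\}=2Q-\tfrac12P^2-P' .$$
The frame is *normal* if $P=0$, in which case $A''=-\frac12A\{A\}$.

A *congruence* from $\ell$ to $m$ is a constant $T\in GL(2n)$ with $T\ell(t)=m(t)$ for all $t$. The "fundamental theorem" of [AD] is the following.

**Theorem 1** ([AD, Theorems 1.7 and 4.3]). *Every fanning curve has a normal frame. Let $A$ and $B$ be any normal frames of fanning curves $\ell$ and $m$ on the same interval. Then $\ell$ and $m$ are congruent if and only if*
$$\{A\}=X^{-1}\{B\}X\quad\text{for some constant }X\in GL(n).$$

We prove it in a more precise form: *the equation $TA=BX$ defines a bijection between the congruences $T$ and these matrices $X$.*

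### Previous proofs

The subject goes back to Wilczynski [W], who treated $n=2$. The proof of Theorem 1 in [AD] has four steps:

1. existence of normal frames;
2. uniqueness of normal frames up to a constant matrix;
3. the transformation law of the Schwarzian, which with step 2 gives necessity;
4. uniqueness for a second-order initial value problem, which gives sufficiency.

In [AD], step 3 is deduced from the theory of the Jacobi endomorphism, although only an easy case is needed. Durán and Peixoto [DP, Theorem 2.4] extend the theorem to $n$-planes in $\mathbb R^{kn}$ by the same four steps, doing step 3 by direct calculation. These are the simplest proofs I know.

Agrachev [Ag] classifies the same curves through their derivative curve, curvature and structural equations. See [O] for the Lagrangian setting and [BLP] for the corresponding equivalence problem for differential equations.

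### What is new

The contribution is in the proofs, not the statements.

* **Theorem 1.** We keep step 1 and replace steps 2–4 by one identity, (4) below. Differentiating the quotient of two normalized moving frames is a standard device of Cartan (see [G], and compare [AD, §8.3]). Here we leave one frame *unnormalized*, with an unknown factor $X(t)$. The derivative then has two components. One says that $X$ is constant, and the other that $X$ conjugates the Schwarzians. The two implications need no separate arguments.
* **The Jacobi endomorphism** ([AD, Theorems 1.4 and 1.5]). Two differentiations in a normal frame replace the horizontal derivative, the projection identities and the anticommutator relations of [AD, §§2–3].
* **The horizontal curve** ([AD, Theorem 1.3]). A short argument about one line replaces the functional equations on two-jets of frames in [AD, Lemma 7.5].

The earlier proof of Theorem 1 is not long, so the gain there is mainly in the number of steps. The largest savings in length are in the last two items. No result of [AD] is assumed below.

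## 2. Proof of Theorem 1

If $B''+B'P+BQ=0$ and $X(t)$ is any curve of $n\times n$ matrices, the product rule gives
$$(BX)''=B'(2X'-PX)+B(X''-QX).\tag{1}$$

**Existence.** Given a frame $B$, solve the linear equation $2X'=PX$ with $X(t_0)=I$. The solution is defined and invertible on the whole interval, and $X''=(\frac12P'+\frac14P^2)X$. By (1),
$$(BX)''=-\tfrac12B\{B\}X,\tag{2}$$
so $BX$ is a normal frame. This is the classical reduction [W].

**Congruence.** Now let $A$ and $B$ be normal frames of $\ell$ and $m$, and write
$$A''=-AR,\qquad B''=-BS,\qquad R=\tfrac12\{A\},\quad S=\tfrac12\{B\}.$$
For any smooth curve $X(t)$ in $GL(n)$, define $T(t)\in GL(2n)$ by
$$TA=BX,\qquad TA'=(BX)'.\tag{3}$$
If $T$ is constant, it is a congruence. Every congruence $T$ arises in this way from exactly one $X(t)$: the frame $TA$ of $m$ equals $BX$ for a unique $X(t)$, and the second equation in (3) is then the derivative of the first.

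It remains to decide when $T$ is constant. Differentiating (3) gives $T'A=0$ and $T'A'=(BX)''-TA''=(BX)''+BXR$. By (1), with $P=0$ and $Q=S$,
$$\boxed{\,T'A=0,\qquad T'A'=2B'X'+B\,(X''+XR-SX).\,}\tag{4}$$
Both $(A\,|\,A')$ and $(B\,|\,B')$ are invertible. Hence $T'\equiv0$ if and only if $X'\equiv0$ and $XR\equiv SX$. ∎

**Remarks.** Taking $T=I$ shows that normal frames are unique up to a constant matrix, so step 2 is now a corollary. Taking $A=B$ identifies the symmetry group of $\ell$ with the centralizer in $GL(n)$ of the matrices $\{A\}(t)$.

## 3. Unparameterized and Lagrangian curves

### Changes of parameter

For a diffeomorphism $s$ between intervals, put
$$\{s\}=(s''/s')'-\tfrac12(s''/s')^2,\qquad \rho=|s'|^{-1/2}.$$
The weight $\rho$ is that of the classical Liouville transformation. From $\rho'/\rho=-s''/(2s')$ we get
$$2\rho's'+\rho s''=0,\qquad \rho''=-\tfrac12\{s\}\rho .\tag{5}$$
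In particular, $\{s\}=0$ exactly when $\rho$ is affine, that is, when $s$ is fractional linear.

Let $B''=-BS$ and put $D=\rho\,(B\circ s)$. Then
$$D''=\rho''(B\circ s)+(2\rho's'+\rho s'')(B'\circ s)+\rho\,s'^2(B''\circ s),$$
and (5) gives
$$D''=-D\,\bigl(s'^2\,(S\circ s)+\tfrac12\{s\}I\bigr).\tag{6}$$
Thus $D$ is a normal frame of the reparameterized curve.

A normal frame is *special* if its Schwarzian has trace zero. Two curves $\ell,m$ are *congruent as unparameterized curves* if $\ell$ is congruent to $m\circ s$ for some diffeomorphism $s$ between their domains.

**Theorem 2** (contains [AD, Theorem 1.8]). *Let $A,B$ be any normal frames of fanning curves $\ell,m$. These are congruent as unparameterized curves if and only if*
$$\{A\}=s'^2\,X^{-1}(\{B\}\circ s)X+\{s\}I\tag{7}$$
*for some diffeomorphism $s$ between their domains and some constant $X\in GL(n)$.*

*If $A$ and $B$ are special, the condition says that the quadratic differentials $\{A\}\,dt^2$ and $\{B\}\,ds^2$ are conjugate by a constant matrix after a fractional linear change of parameter. Locally, every fanning curve has a parameterization with a special normal frame.*

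*Proof.* Apply Theorem 1 to $A$ and $D$. By (6), its criterion is (7). If both frames are special, the trace of (7) gives $\{s\}=0$, which proves the second assertion.

For the last assertion, take a local positive solution of $\rho''=-\frac1{2n}(\operatorname{tr}\{A\})\rho$ and choose $s$ with $s'=\rho^{-2}$. Then $n\{s\}=\operatorname{tr}\{A\}$ by (5). The trace of (7) shows that the normal frames of $m=\ell\circ s^{-1}$ are special. ∎

A real-valued special parameter need not exist globally. For $A=\binom{(\cos t)I}{(\sin t)I}$ on $\mathbb R$, it would give a positive solution of $\rho''=-\rho$ on $\mathbb R$. Criterion (7) covers such curves too.

### Lagrangian curves

Let $J$ be the matrix of the standard symplectic form, and suppose that $\ell$ is a fanning curve of Lagrangian subspaces, so that $A^{\mathsf T}JA=0$. The derivative of this equation shows that the *Wronskian* $W_A=-A^{\mathsf T}JA'$ is symmetric. Also $W_{AX}=X^{\mathsf T}W_AX$ for every change of frame.

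If $A$ is normal, then $W_A'=-A'^{\mathsf T}JA'$. The left side is symmetric and the right side is skew, so both vanish. Therefore
$$(A\,|\,A')^{\mathsf T}J\,(A\,|\,A')=\begin{pmatrix}0&-W_A\\ W_A&0\end{pmatrix},\tag{8}$$
and $W_A$ is constant and invertible.

The index $k$ of $W_A$ is the *signature* of $\ell$. A constant change of frame makes $W_A$ equal to $I_{n,k}=\operatorname{diag}(-I_k,I_{n-k})$. The resulting frame is called a *Lagrangian normal frame*.

**Theorem 3** ([AD, Theorem 6.8]). *Two fanning curves of Lagrangian subspaces are congruent under the symplectic group if and only if they have the same signature $k$ and the Schwarzians of any two of their Lagrangian normal frames are conjugate by a constant matrix in $O(n-k,k)$.*

*Proof.* Let $A,B$ be such frames, with $W_A=I_{n,k}$ and $W_B=I_{n,k'}$. By Section 2, the linear congruences are given by $T(A\,|\,A')=(BX\,|\,B'X)$, where $X$ is a constant matrix conjugating the Schwarzians. By (8), $T$ is symplectic exactly when $I_{n,k}=X^{\mathsf T}I_{n,k'}X$. By Sylvester's law of inertia, this means $k=k'$ and $X\in O(n-k,k)$. ∎

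## 4. The Jacobi endomorphism

The velocity of a fanning curve is the isomorphism $\ell(t)\to\mathbb R^{2n}/\ell(t)$ that sends $Ax$ to $A'x \bmod \ell(t)$. The *fundamental endomorphism* $F(t)$ is the quotient map followed by the inverse of the velocity. Thus, in any frame,
$$FA=0,\qquad FA'=A .$$
The *horizontal curve* is $h=\ker(F'-I)$, and the *Jacobi endomorphism* is $K=\frac14(F'')^2$.

By definition, $F(t)$ is a smooth function of the one-jet of $\ell$ at $t$. Hence $F'(t)$ and $h(t)$ depend only on the two-jet. Replacing $\ell$ by $T\ell$ replaces $F,h,K$ by $TFT^{-1},Th,TKT^{-1}$.

Take a normal frame, $A''=-AR$, and differentiate the two defining equations twice:
$$F'A=-A,\qquad F'A'=A';$$
$$F''A=-2A',\qquad F''A'=-2AR.$$
So $F'$ is a reflection, and
$$h=\operatorname{span}A',\qquad KA=AR,\qquad KA'=A'R.\tag{9}$$
Equivalent formulas appear in [AD, §§2–3] and [DV, §2.2].

**Theorem 4** ([AD, Theorems 1.4 and 1.5]).

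1. *$K$ preserves the decomposition $\mathbb R^{2n}=\ell\oplus h$.*
2. *The Jacobi endomorphism of $T\ell$ is $TKT^{-1}$.*
3. *The Jacobi endomorphism of $\ell\circ s$ is $s'^2(K\circ s)+\frac12\{s\}I$.*
4. *The Schwarzian of any frame $B$ of $\ell$ is characterized by $KB=\frac12B\{B\}$.*

*Proof.* Part 1 follows from (9), and part 2 was noted above.

For part 3, put $D=\rho\,(A\circ s)$. By (6) and (9), the Jacobi endomorphism of $\ell\circ s$ acts on $D$ and $D'$ as right multiplication by $s'^2(R\circ s)+\frac12\{s\}I$. Both $D$ and $D'$ are scalar combinations of $A\circ s$ and $A'\circ s$, so $K\circ s$ acts on them as right multiplication by $R\circ s$. Since $(D\,|\,D')$ is invertible, part 3 follows.

For part 4, let $A=BX$ be the normal frame in (2). Then $KBX=KA=-A''=\frac12B\{B\}X$, and we cancel $X$. The equation determines $\{B\}$ because $B$ has rank $n$. ∎

## 5. Uniqueness of $h$ and $F$

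We compare the curve with a line. Fix $\tau$ and put
$$\lambda(t)=\operatorname{span}\binom{I}{(t-\tau)I}\quad(t\in\mathbb R),\qquad \lambda_\infty=\operatorname{span}\binom0I .$$
For $X\in GL(n)$, the matrix $\operatorname{diag}(X,X)$ fixes every $\lambda(t)$.

**Lemma.** *If $A$ is a normal frame of $\ell$ and $g=(A(\tau)\,|\,A'(\tau))$, then $\ell$ and $g\lambda$ have the same two-jet at $\tau$.*

*Proof.* Since $A''=-AR$, Taylor's formula gives
$$g^{-1}A(\tau+u)=\binom{I+O(u^2)}{uI+O(u^3)} .$$
So $g^{-1}\ell(\tau+u)$ is the graph of $uI+O(u^3)$, while $\lambda(\tau+u)$ is the graph of $uI$. ∎

The lemma is a form of [AD, Proposition 7.3] and is closely related to Ahdout's definition of $h$ [Ah].

**Theorem 5** ([AD, Theorem 1.3]). *The horizontal curve is the only assignment of a curve of $n$-planes $H_\ell$ to each fanning curve $\ell$ such that:*

1. *$H_\ell(t)$ is transversal to $\ell(t)$;*
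2. *$H_\ell(\tau)$ depends only on the two-jet of $\ell$ at $\tau$;*
3. *$H_{T\ell}=TH_\ell$ for all $T\in GL(2n)$;*
4. *$H_\ell$ is constant if $\ell$ has a frame of the form $A_0+tA_1$.*

*Proof.* Section 4 shows that $h$ has properties 1–3. It has property 4 by (9), because the frame $A_0+tA_1$ is normal.

Conversely, let $H$ have the four properties. Then $H_\lambda$ is constant and transversal to $\lambda(\tau)$, so $H_\lambda=\operatorname{span}\binom CI$ for some matrix $C$. By property 3, this subspace is fixed by every $\operatorname{diag}(X,X)$. So $C$ commutes with $GL(n)$, and $C=cI$.

If $c\ne0$, then $H_\lambda=\lambda(\tau+1/c)$, contrary to property 1. Hence $H_\lambda=\lambda_\infty$. By the lemma and properties 2 and 3,
$$H_\ell(\tau)=g\lambda_\infty=\operatorname{span}A'(\tau)=h(\tau).\qquad∎$$

We include the last theorem for completeness. Its linear algebra is the same as in [AD, Theorem 7.2]. Jets are taken at $\tau=0$.

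**Theorem 6** ([AD, Theorem 1.2]). *A map $G$ from one-jets of fanning curves to $\mathfrak{gl}(2n)$ is $GL(2n)$-equivariant if and only if $G=aF+bI$ for real constants $a,b$.*

*Proof.* The maps $aF+bI$ are equivariant. Conversely, let $G$ be equivariant, let $G_0$ be its value on the one-jet of $\lambda$, and put $N=\left(\begin{smallmatrix}0&I\\0&0\end{smallmatrix}\right)$.

This jet is fixed by every $\operatorname{diag}(X,X)$, so the four $n\times n$ blocks of $G_0$ are scalar. It is also fixed by $I+N$, because $(I+N)\lambda(t)=\lambda(t/(1+t))$. So $G_0$ commutes with $N$, which forces $G_0=aN+bI$. By the lemma, the value of $G$ on the one-jet of any $\ell$ is
$$gG_0g^{-1}=a\,gNg^{-1}+bI=aF(0)+bI.\qquad∎$$
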